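\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\antishriek}{\text{\raisebox{\depth}{\textexclamdown}}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Coder}{\mathrm{Coder}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ass}{\textit{Ass}}
\newcommand{\Lie}{\textit{Lie}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Formality criteria via linearization]{Formality criteria via linearization of the Euler derivation}
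\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formality criteria of Melani and Rubi\'o for algebras over Koszul operads. It rests on one observation: every higher order perturbation of the Euler derivation is conjugate to it by a unique isotopy, found by solving a triangular linear system. This replaces both the infinite sequence of gauge transformations and the invariance lemma for Kaledin classes used in earlier proofs. It also turns any primitive of the Kaledin cocycle into a formality isomorphism by a closed formula.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A differential graded algebra is called \emph{formal} when a chain of quasi-isomorphisms joins it to its cohomology. Since the work of Deligne, Griffiths, Morgan and Sullivan on K\"ahler manifolds \cite{DGMS}, much effort has gone into recognizing this property by cohomological means.

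For associative algebras, Kaledin \cite{Ka} found a single Hochschild class whose vanishing is equivalent to formality, and a detailed account was given by Lunts \cite{Lu}. For Lie algebras, Manetti \cite{Ma} characterized formality by the degeneration of the Chevalley--Eilenberg spectral sequence at $E_2$, and also by the survival of one element of that page, the Euler class. Melani and Rubi\'o \cite{MR} proved all of these criteria for algebras over a Koszul operad $\cP$ generated by binary operations of degree $0$, in characteristic zero. More recently, Emprin \cite{Em1,Em2} extended the theory to properads and to other coefficient rings, and Mladenov \cite{Ml} interpreted it through the Rees construction.

These results rest on a common argument. One passes to a minimal model, removes its first higher operation by the exponential of a coderivation, repeats the process with the new structure, and finally forms an infinite composition. To carry the Kaledin class through the induction, one shows that it is gauge invariant by differentiating the gauge action (see \cite[Section 7]{Lu} and \cite[Section 1]{Em1}).

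The aim of this note is to prove the criteria of \cite{MR} without that argument. We begin with the Kaledin class $K_A$.

\begin{thm*}[see Theorem \ref{thm:kaledin}]
A minimal $\cP_\infty$-algebra $A$ is formal if and only if $K_A=0$. More precisely, the primitives of the cocycle defining $K_A$ are in explicit bijection with the isotopies from $A$ to its underlying strict algebra.
\end{thm*}

Here is the idea. If $Q$ is the codifferential of $A$ and $e$ is the Euler derivation, then $K_A$ is represented by $[Q,e]$. Thus $K_A=0$ means that $Q$ commutes with some $D=e+(\text{higher order terms})$. One change of coordinates turns $D$ into $e$, and a codifferential which commutes with $e$ has no higher operations.

The same argument applies to truncations of $K_A$. Adding two elementary steps about leading terms, we obtain the main result of \cite{MR}.

\begin{cor*}[see Corollary \ref{cor:main}]
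For a $\cP$-algebra $A$, or more generally a $\cP_\infty$-algebra, the following are equivalent:
\begin{enumerate}
\item $A$ is formal;
\item the Kaledin class $K_A$ is zero;
\item the Euler class satisfies $d_r(e_A)=0$ for all $r\geq 2$;
\item the operadic cohomology spectral sequence of $A$ degenerates at $E_2$.
\end{enumerate}
\end{cor*}

The truncated criteria of \cite{MR} are Proposition \ref{prop:n} and Theorem \ref{thm:euler} below. The proofs use no exponentials, no infinite composition of automorphisms and no invariance lemma for $K_A$. The only two recursions that occur are linear. Beyond the definitions, we use only standard facts on cofree coalgebras, minimal models and filtered complexes, which are stated in the text.

Several ingredients are older than this note. The formula for $[Q,e]$ appears in \cite{Ma} and \cite{MR}, and $K_A$ is described as the obstruction to lifting $e$ in \cite{Ml}. The principle that a lift of the grading symmetry forces formality is due to Sullivan \cite[Section 12]{Su}; see \cite{DH} for an operadic version. Our key Lemma \ref{lem:lin} is a coalgebra form of the simplest case of Poincar\'e's linearization theorem for formal vector fields \cite[Chapter 5]{Ar}. A direct linearization, by a different recursion, is used by Seol and Wang \cite{SW} to study homotopy abelian algebras. Our contribution is the observation that linearizing $D$, instead of simplifying $Q$ step by step, yields all the criteria at once.

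\medskip

Section \ref{sect:rec} fixes notation. Section \ref{sect:kal} contains the linearization lemma and the Kaledin criterion. Section \ref{sect:ss} treats the spectral sequence, and Section \ref{sect:ex} specializes to associative and Lie algebras.

\section{Recollections on homotopy algebras}\label{sect:rec}

\subsection{Notations and conventions}

The ground field $\bK$ has characteristic zero. Differentials have degree $+1$, and $\overline{x}$ is the degree of a homogeneous element $x$. No finiteness or boundedness is assumed.

As in \cite{MR}, we fix a Koszul operad $\cP$ generated by binary operations of degree $0$, with Koszul dual cooperad $\cC=\cP^{\antishriek}$. We follow the conventions of \cite{LV}, so that $\cC(0)=0$, $\cC(1)=\bK$, and $\cC(p+1)$ is concentrated in degree $-p$.

\subsection{Coderivations and filtrations}

The cofree conilpotent $\cC$-coalgebra on a graded vector space $A$ is graded by \emph{weight}:
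\[
\cC(A)=\bigoplus_{p\geq 0}\cC(A)^{(p)},\qquad
\cC(A)^{(p)}=\cC(p+1)\otimes_{\bS_{p+1}}A^{\otimes (p+1)}.
\]
Let $\pi$ be the projection onto $\cC(A)^{(0)}=A$. Cofreeness has the following consequences \cite[Chapters 5 and 6]{LV}.

\begin{itemize}
\item The map $x\mapsto \pi x$ is a bijection $\Coder(\cC(A))\to\Hom(\cC(A),A)$. If $\pi x$ is supported on $\cC(A)^{(p)}$, then $x$ lowers the weight by exactly $p$, and we say that $x$ has weight $p$.
\item The map $f\mapsto\pi f$ is a bijection from coalgebra morphisms $\cC(A)\to\cC(B)$ to linear maps $\cC(A)\to B$ of degree $0$. Write $f_p$ for the restriction of $\pi f$ to $\cC(A)^{(p)}$. Then $f-\cC(f_0)$ strictly lowers the weight, so $f$ is invertible whenever $f_0$ is.
\end{itemize}

Every coderivation is a formal sum $x=x_0+x_1+\dots$ with $x_p$ of weight $p$, and every such sum of a fixed degree is a coderivation. The first nonzero $x_p$ is the \emph{leading term} of $x$. We denote by $F^n$ the space of coderivations having no component of weight less than $n$, and we put $F^\infty=0$. The graded commutator satisfies $[F^m,F^n]\subset F^{m+n}$.

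An \emph{isotopy} is a coalgebra automorphism $f$ of $\cC(A)$ with $f_0=\id$. Conjugation by $f$ is an automorphism of the graded Lie algebra $\Coder(\cC(A))$. Since $f-\id$ and $f^{-1}-\id$ strictly lower the weight, we have
\begin{equation}\label{eq:lead}
fxf^{-1}\equiv x \pmod{F^{n+1}}\qquad\text{for } x\in F^n.
\end{equation}
In other words, isotopies preserve leading terms.

\subsection{Homotopy \texorpdfstring{$\cP$}{P}-algebras}\label{sect:models}

A \emph{$\cP_\infty$-algebra} $(A,Q)$ is a graded vector space with a coderivation $Q=q_0+q_1+\dots$ of degree $1$ such that $Q^2=0$. The component $q_0$ encodes the differential of $A$. The algebra is \emph{minimal} if $q_0=0$, and it is a \emph{strict} $\cP$-algebra if $q_i=0$ for all $i\geq2$. Morphisms are coalgebra maps $f$ commuting with the codifferentials, and $f$ is a \emph{quasi-isomorphism} if $f_0$ is one. A quasi-isomorphism between minimal algebras is therefore invertible.

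We use two standard facts \cite[Sections 10.3 and 10.4]{LV}. First, every $\cP_\infty$-algebra $A$ receives a quasi-isomorphism from a minimal one, called a \emph{minimal model} of $A$. Second, if there is a quasi-isomorphism $A\to B$, then there is also one $B\to A$.

\begin{defi}
A $\cP_\infty$-algebra is \emph{formal} if it is quasi-isomorphic to a minimal strict $\cP$-algebra. For $1\leq n\leq\infty$, a minimal algebra $(A,Q)$ is \emph{$n$-formal} if there is an isotopy $f$ such that $fQf^{-1}\equiv q_1 \pmod{F^{n+1}}$.
\end{defi}

Allowing arbitrary isomorphisms gives the same notion of $n$-formality. Indeed, if $g$ is an isomorphism from $(A,Q)$ to an algebra with no operations in weights $2,\dots,n$, then $f=\cC(g_0)^{-1}g$ is an isotopy as required. In particular, a minimal algebra is formal if and only if it is $\infty$-formal.

\section{Kaledin classes and formality}\label{sect:kal}

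Throughout this section $(A,Q)$ is a minimal $\cP_\infty$-algebra. The operator $[Q,-]$ is a differential on $\Coder(\cC(A))$ which preserves each $F^n$.

\subsection{The Euler derivation and the Kaledin class}

The \emph{Euler derivation} $e$ is the coderivation of weight $0$ extending the map $a\mapsto\overline{a}\,a$ of $A$. On the suspension $A[1]$, this map takes the form $v\mapsto(\overline{v}+1)v$ used in \cite{Ma,MR}. By the Leibniz rule, $e$ multiplies $\mu\otimes a_0\otimes\dots\otimes a_p$ by $\overline{a_0}+\dots+\overline{a_p}$. As $\mu\in\cC(p+1)$ has degree $-p$, this reads
\begin{equation}\label{eq:e}
e(c)=(\overline{c}+p)\,c\qquad\text{for homogeneous } c\in\cC(A)^{(p)}.
\end{equation}
The operator $q_i$ raises the degree by $1$ and lowers the weight by $i$. Hence $[q_i,e]=(i-1)q_i$, and
\begin{equation}\label{eq:Qe}
[Q,e]=\widetilde{Q}:=q_2+2q_3+3q_4+\dots
\end{equation}
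In particular, $\widetilde{Q}$ is a cocycle.

\begin{defi}
The \emph{Kaledin class} $K_A$ is the class of $\widetilde{Q}$ in $H^1(F^1)$. For $1\leq n\leq\infty$, its \emph{truncation} $K_A^{\leq n}$ is the class of $\widetilde{Q}$ in $H^1(F^1/F^{n+1})$, so that $K_A^{\leq\infty}=K_A$.
\end{defi}

Let us call \emph{lift of $e$} any coderivation $D=e-T$ with $T\in F^1$ of degree $0$. Since $[Q,D]=\widetilde{Q}-[Q,T]$, the definition can be restated as
\begin{equation}\label{eq:K}
K_A^{\leq n}=0\quad\Longleftrightarrow\quad [Q,D]\in F^{n+1}\ \text{ for some lift $D$ of $e$}.
\end{equation}

\subsection{Linearization and formality}

The finite and infinite cases of the Kaledin criterion can now be treated together.

\begin{prop}\label{prop:n}
Let $1\leq n\leq\infty$. The algebra $(A,Q)$ is $n$-formal if and only if $K_A^{\leq n}=0$.
\end{prop}

The proof depends on the following lemma, in which $Q$ plays no role.

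\begin{lem}\label{lem:lin}
The map $f\mapsto f^{-1}ef$ is a bijection from isotopies to lifts of $e$.
\end{lem}

\begin{proof}
By \eqref{eq:lead}, $f^{-1}ef$ is a lift of $e$. Conversely, fix a lift $e-T$, with $T=t_1+t_2+\dots$. For an isotopy $f$, the coderivations $f(e-T)f^{-1}$ and $e$ are equal if and only if their projections to $A$ are equal, that is, if and only if
\[
\pi fe-\pi ef=\pi fT.
\]
Evaluate this on a homogeneous $c\in\cC(A)^{(p)}$. By \eqref{eq:e}, the left side is $(\overline{c}+p)f_p(c)-\overline{c}\,f_p(c)=p\,f_p(c)$. The equation is therefore empty in weight $0$, and otherwise reads
\begin{equation}\label{eq:rec}
p\,f_p=f_0\,t_p+f_1\,t_{p-1}+\dots+f_{p-1}\,t_1\qquad\text{on }\cC(A)^{(p)}.
\end{equation}
This system has exactly one solution with $f_0=\id$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:n}]
Let $f$ be an isotopy, and put $D=f^{-1}ef$ and $Q'=fQf^{-1}$. By \eqref{eq:lead}, $Q'$ is minimal and $q'_1=q_1$. Applying \eqref{eq:Qe} to $Q'$ gives
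\begin{equation}\label{eq:main}
f\,[Q,D]\,f^{-1}=[Q',e]=q'_2+2q'_3+3q'_4+\dots
\end{equation}
Hence $[Q,D]\in F^{n+1}$ if and only if $Q'\equiv q_1\pmod{F^{n+1}}$. By Lemma \ref{lem:lin}, $D$ runs through all the lifts of $e$ as $f$ varies, and we conclude by \eqref{eq:K}.
\end{proof}

Taking $n=\infty$, we obtain the first criterion.

\begin{thm}\label{thm:kaledin}
A minimal $\cP_\infty$-algebra $(A,Q)$ is formal if and only if $K_A=0$. Moreover, the elements $T=t_1+t_2+\dots\in F^1$ of degree $0$ with $[Q,T]=\widetilde{Q}$ correspond bijectively to the isotopies $f\colon(A,Q)\to(A,q_1)$, through the formula
\begin{equation}\label{eq:closed}
f_p=\sum_{\substack{p_1+\dots+p_k=p\\ k\geq1,\ p_j\geq 1}}\frac{\pi\,t_{p_1}\cdots t_{p_k}}{p_1(p_1+p_2)\cdots(p_1+\dots+p_k)}\qquad(p\geq1).
\end{equation}
\end{thm}

\begin{proof}
The first claim is Proposition \ref{prop:n}. By \eqref{eq:main}, the bijection of Lemma \ref{lem:lin} matches the lifts commuting with $Q$ with the isotopies satisfying $fQf^{-1}=q_1$. Iterating \eqref{eq:rec} gives \eqref{eq:closed}.
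\end{proof}

\begin{remark}
The invariance of the Kaledin class under isotopies was not needed, but it follows from \eqref{eq:main}: that identity says $f^{-1}\widetilde{Q'}f=\widetilde{Q}-[Q,T]$, where $T=e-f^{-1}ef\in F^1$.
\end{remark}

\section{Euler classes and degeneration}\label{sect:ss}

\subsection{The operadic cohomology spectral sequence}

For any $\cP_\infty$-algebra $(A,Q)$, let $(E_r,d_r)$ be the spectral sequence of the complex $(\Coder(\cC(A)),[Q,-])$ filtered by the $F^p$, where $F^p=F^0$ for $p<0$. We recall its construction \cite[Section 5.4]{We}, suppressing the degree from the notation. One has $E_r^p=Z_r^p/B_r^p$, where
\begin{align*}
Z_r^p&=\{x_p \mid x\in F^p,\ [Q,x]\in F^{p+r}\},\\
B_r^p&=\{[Q,x]_p \mid x\in F^{p-r+1},\ [Q,x]\in F^p\}.
\end{align*}
The differential $d_r\colon E_r^p\to E_r^{p+r}$ has kernel $Z^p_{r+1}/B_r^p$ and image $B_{r+1}^{p+r}/B_r^{p+r}$.

The \emph{Euler class} $e_A$ is the element $a\mapsto\overline{a}\,a$ of $E_1^0=\Hom(H(A),H(A))$. We keep this name on every page to which it survives. If $A$ is minimal, then $e_A$ is represented by $e$, and $d_1(e_A)=0$ because $[Q,e]\in F^2$.

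\subsection{The criteria for minimal algebras}

The comparison between the Kaledin and Euler classes is now a matter of definitions.

\begin{thm}\label{thm:euler}
Let $(A,Q)$ be minimal and $2\leq n<\infty$. Then $K_A^{\leq n}=0$ if and only if $d_r(e_A)=0$ for $r=2,\dots,n$.
\end{thm}

\begin{proof}
The second condition means that $e\in Z^0_{n+1}$, that is, $[Q,D]\in F^{n+1}$ for some lift $D$ of $e$. This is \eqref{eq:K}.
\end{proof}

Degeneration has an equally concrete meaning.

\begin{lem}\label{lem:deg}
For a minimal algebra $(A,Q)$, the spectral sequence degenerates at $E_2$ if and only if the leading term of every nonzero coboundary $[Q,x]$ lies in the image of $[q_1,-]$.
\end{lem}

\begin{proof}
By the description of the image of $d_r$, degeneration means that $B_r^p=B_2^p$ for all $p$ and all $r\geq2$. Now $B_2^p$ is the weight $p$ part of the image of $[q_1,-]$, while the nonzero elements of $\bigcup_rB_r^p$ are the leading terms of weight $p$ of coboundaries.
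\end{proof}

\begin{thm}\label{thm:minimal}
For a minimal $\cP_\infty$-algebra $(A,Q)$, the following are equivalent:
\begin{enumerate}
\item $A$ is formal;
\item $K_A=0$;
\item $d_r(e_A)=0$ for all $r\geq2$;
\item the spectral sequence degenerates at $E_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:kaledin} gives $(1)\Leftrightarrow(2)$, and Theorem \ref{thm:euler} gives $(2)\Rightarrow(3)$.

$(3)\Rightarrow(4)$. Let $y=[Q,x]$ have leading term $y_n$. By Theorem \ref{thm:euler} and Proposition \ref{prop:n}, there is an isotopy $f$ with $fQf^{-1}\equiv q_1\pmod{F^{n+1}}$. Put $x'=fxf^{-1}$. Using \eqref{eq:lead}, we get
\[
y_n\equiv fyf^{-1}=[fQf^{-1},x']\equiv[q_1,x']\pmod{F^{n+1}}.
\]
So $y_n=[q_1,x'_{n-1}]$, and Lemma \ref{lem:deg} applies.

$(4)\Rightarrow(2)$. We have $[Q,e]\in F^2$. Let $n\geq2$, and suppose that we have found $t_1,\dots,t_{n-2}$, with $t_j$ of weight $j$ and degree $0$, such that
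\[
[Q,e-t_1-\dots-t_{n-2}]\in F^n.
\]
By Lemma \ref{lem:deg}, the weight $n$ component of this coboundary is $[q_1,t_{n-1}]$ for some $t_{n-1}$ of weight $n-1$ and degree $0$. Then $[Q,e-t_1-\dots-t_{n-1}]\in F^{n+1}$. The resulting lift $D=e-\sum_{j\geq1}t_j$ satisfies $[Q,D]=0$, so $K_A=0$ by \eqref{eq:K}.
\end{proof}

The last step is the usual convergence argument for a complete filtration; compare \cite[Section 5.5]{We}.

\subsection{Arbitrary algebras}

The Kaledin class of an arbitrary $\cP_\infty$-algebra is, by definition, that of a chosen minimal model. It remains to compare spectral sequences, which we do by the standard argument (cf.\ \cite[Section 5]{Ma}).

\begin{cor}\label{cor:main}
The four conditions of Theorem \ref{thm:minimal} are equivalent for every $\cP_\infty$-algebra $A$, and in particular for every dg $\cP$-algebra.
\end{cor}

\begin{proof}
Let $M$ be the chosen minimal model. Conditions $(1)$ and $(2)$ are the same for $A$ and for $M$. By Section \ref{sect:models}, there are quasi-isomorphisms $i\colon M\to A$ and $s\colon A\to M$. Replacing $s$ with $(si)^{-1}s$, we may assume that $si=\id$. Then $x\mapsto sxi$ is a map of filtered complexes $\Coder(\cC(A))\to\Coder(\cC(M))$. On $E_0^p$ it is
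\[
\Hom(\cC(A)^{(p)},A)\longrightarrow\Hom(\cC(M)^{(p)},M),\qquad u\longmapsto s_0\,u\,\cC(i_0).
\]
This is a quasi-isomorphism, by the K\"unneth formula and the exactness of coinvariants in characteristic zero. The two spectral sequences are thus isomorphic from $E_1$ on. On $E_1^0$ the isomorphism is conjugation by the degree $0$ map $H(s_0)=H(i_0)^{-1}$, so it sends $e_A$ to $e_M$. Hence $(3)$ and $(4)$ are also the same for $A$ and for $M$, and Theorem \ref{thm:minimal} applies.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Associative algebras}

Let $\cP=\Ass$, and let $(A,Q)$ be a minimal $A_\infty$-algebra. Kaledin and Lunts consider the family $Q(h)=\sum_ih^{i-1}q_i$ and ask for a series $T(h)$ with $[Q(h),T(h)]=\partial_hQ(h)$. This equation is homogeneous if $h$ is given weight $-1$, so one may take $T(h)=\sum_{j\geq1}h^{j-1}t_j$ with $t_j$ of weight $j$. It then becomes $[Q,T]=\widetilde{Q}$, as observed in \cite[Section 6]{MR}.

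Theorem \ref{thm:kaledin} thus recovers their criterion over a field, and it writes down the formality isomorphism. Viewing each $t_p$ as a multilinear map of degree $0$ on $A[1]$, formula \eqref{eq:closed} begins with $f_1=t_1$ and
\[
f_2(a,b,c)=\tfrac12\bigl(t_2(a,b,c)+t_1(t_1(a,b),c)+t_1(a,t_1(b,c))\bigr).
\]

\subsection{Lie algebras}

Let $\cP=\Lie$. The Chevalley--Eilenberg complex of \cite{Ma} is slightly larger than ours: it contains the cochains with no inputs, which have weight $-1$. The proof of Theorem \ref{thm:minimal} applies to it as well. Indeed, \eqref{eq:lead} still holds, and the spaces $Z_r^0$ are unchanged. The only modification is in $(3)\Rightarrow(4)$, where $x$ now lies in $F^{-1}$ and one chooses $f$ with $fQf^{-1}\equiv q_1\pmod{F^{n+2}}$. This gives Manetti's criterion for minimal $L_\infty$-algebras in its original form.

\end{document}
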